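\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{prg}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathrm{C}^*}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Her}{Her}

\begin{document}
\title{Small boundaries and a dichotomy for Cuntz semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cuntz semigroup, corona factorization property, pure infiniteness, refinement monoid}

\begin{abstract}
We prove that a simple $\Ca$-algebra with the corona factorization property is stably finite or purely infinite whenever it contains a nonzero hereditary subalgebra with small boundaries. This is a weakening of real rank zero that can often be read off the Cuntz semigroup. Under the same hypothesis, pureness is equivalent to weak comparability. As an application, we determine all totally ordered Cuntz semigroups of separable, simple $\Ca$-algebras. In particular, the Fra\"{i}ss\'{e} limits $\mathcal{E}_p$ of Cantier and Vilalta are not Cuntz semigroups, which answers their question.
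\end{abstract}

\maketitle

\section{Introduction}

R{\o}rdam showed in \cite{R03} that a simple $\Ca$-algebra can be neither stably finite nor purely infinite, and further examples have appeared since; see \cite{MZ26}. It is therefore natural to ask how little regularity restores this dichotomy. Strict comparison suffices, and so does $\omega$-comparison (\cite{BP18}). The next candidate is the corona factorization property of \cite{KN06}. Ortega, Perera and R{\o}rdam proved that it does suffice in real rank zero (\cite{OPR11}), a result also due to Zhang. Their proof takes place in the Murray--von Neumann semigroup and relies on its refinement property.

The known axioms of Cuntz semigroups cannot replace refinement. In \cite{CV23}, Cantier and Vilalta obtain as Fra\"{i}ss\'{e} limits certain simple, totally ordered $\Cu$-semigroups $\mathcal{E}_p$ that satisfy (O5)--(O8) and the corona factorization property, but are neither stably finite nor purely infinite. They ask whether $\mathcal{E}_p$ is the Cuntz semigroup of a $\Ca$-algebra. The related semigroup $[0,1]\cup\{\infty\}$ appears in \cite{BP18}.

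In this paper we show that refinement is available, up to arbitrarily small errors, well beyond real rank zero and even in the absence of projections. We say that a $\Ca$-algebra has \emph{small boundaries} if its hereditary subalgebras have approximate units of positive contractions $e$ whose defect $e-e^2$ has arbitrarily small Cuntz class (Definition~\ref{dfn:SB}). A Cuntz semigroup has \emph{weak comparability} if, for some $u\neq 0$ and every $r\neq 0$, there is $L$ such that $Lz\leq u$ implies $z\leq r$. Our main result is the following.

\begin{thm*}[\ref{thm:main}]
Let $A$ be a simple, non-elementary $\Ca$-algebra that contains a nonzero hereditary subalgebra with small boundaries. Then:
\begin{itemize}
\item[(i)] $\Cu(A)$ has refinement up to arbitrarily small errors.
\item[(ii)] If $\Cu(A)$ has the corona factorization property, then $A$ is stably finite or purely infinite.
\item[(iii)] $A$ is pure if and only if $\Cu(A)$ has weak comparability.
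\end{itemize}
\end{thm*}

In real rank zero, (ii) is the theorem of \cite{OPR11}, and (iii) goes back to Ara and Pardo (\cite{AP96}). The criteria for pureness in \cite{APTV24,T26} assume comparison at all matrix levels, with constants that do not depend on the elements. Weak comparability only concerns elements near zero and asks for no uniformity. In Sections~\ref{sec:examples} and~\ref{sec:total} we derive the following consequences.
\begin{itemize}
\item[(1)] A separable, simple, unital, non-elementary $\Ca$-algebra is pure if and only if it has small boundaries and weak comparability.
\item[(2)] A simple, non-elementary $\Ca$-algebra is pure as soon as its Cuntz semigroup is totally ordered below some nonzero element.
\item[(3)] The totally ordered Cuntz semigroups of nonzero, separable, simple $\Ca$-algebras are exactly $\overline{\N}$, $\{0,\infty\}$, and $H_+\sqcup(0,\infty]$ for countable subgroups $H\subseteq\R$.
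\item[(4)] No $\mathcal{E}_p$ is the Cuntz semigroup of a $\Ca$-algebra.
\item[(5)] Every $\Ca$-algebra with totally ordered Cuntz semigroup, simple or not, has strict comparison.
\end{itemize}

The method is to divide an algebra of bounded nets by the nets whose Cuntz classes tend to zero. The quotient has real rank zero, and computations with its projections can be carried back to $\Cu(A)$. Such null sequences were used by Fu and Lin in \cite{FL22}. Small boundaries are a Cuntz class analogue of their tracial oscillation zero (\cite{FL25}), which is likewise tied to real rank zero of a quotient of a sequence algebra, and of the small boundary property studied in \cite{EN24}. We use no traces, since there are none in the case relevant to (ii).

We do not decide whether (ii) holds without a hypothesis on boundaries; see Question~\ref{qst:final}.

\textbf{Organization of the paper.} \textbf{Section~\ref{sec:monoids}} contains the facts on refinement monoids that we need. In \textbf{Section~\ref{sec:main}} we build the algebra of real rank zero (Proposition~\ref{prop:transfer}) and prove the main theorem. \textbf{Section~\ref{sec:examples}} provides algebras with small boundaries, and \textbf{Section~\ref{sec:total}} deals with totally ordered Cuntz semigroups.

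\section{Preliminaries on refinement monoids}\label{sec:monoids}

The arguments in this section are of a classical kind. Lemmas~\ref{lma:W} and~\ref{lma:cancel} are due to Wehrung (\cite{W92}), and the other two are in the spirit of \cite{AP96,OPR11}. We include proofs, since the precise statements matter later.

\begin{dfn}
A commutative monoid $V$ is a \emph{refinement monoid} if, whenever $a_1+a_2=b_1+b_2$, there are $c_{ij}\in V$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$. We write $a\leq b$ if $a+c=b$ for some $c$.
\end{dfn}

By induction, any two equal finite sums admit a refinement. In particular, if $a\leq b_1+\ldots+b_m$, then $a=a_1+\ldots+a_m$ with $a_i\leq b_i$. Throughout this section $V$ is a refinement monoid.

\begin{lma}\label{lma:W}
If $a_1+\ldots+a_m=nc$ in $V$, then there are elements $c_\nu$, indexed by the $\nu\in\N^m$ with $\sum_i\nu_i=n$, such that $c=\sum_\nu c_\nu$ and $a_i=\sum_\nu\nu_ic_\nu$.

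In particular, if $a+b=nc$, then there are $c_0,\ldots,c_n$ with
\[
c=\sum_j c_j,\qquad a=\sum_j jc_j,\qquad b=\sum_j(n-j)c_j .
\]
\end{lma}
\begin{proof}
Refinement gives $n$ decompositions $c=\sum_ic_{l,i}$ with $a_i=\sum_lc_{l,i}$. They have a common refinement $c=\sum_fc_f$, indexed by the maps $f\colon\{1,\ldots,n\}\to\{1,\ldots,m\}$, with $c_{l,i}=\sum_{f(l)=i}c_f$. Let $c_\nu$ be the sum of the $c_f$ such that $|f^{-1}(i)|=\nu_i$ for all $i$.
\end{proof}

\begin{lma}\label{lma:divide}
If $K^2z\leq v\leq Nz$ in $V$, with $K\geq 1$, then there is $t$ with $Kt\leq v\leq(K+1)t$.
\end{lma}
\begin{proof}
Write $v=K^2z+v'$. Since $v'\leq Nz$, Lemma~\ref{lma:W} gives $z=\sum_jc_j$ and $v'=\sum_jjc_j$. Thus $v=\sum_jn_jc_j$ with $n_j\geq K^2$. Take $t:=\sum_j\lfloor n_j/K\rfloor c_j$.
\end{proof}

\begin{lma}\label{lma:cancel}
If $a+c\leq b+c$ in $V$ and $L\in\N$, then there is $e\leq a$ with $a\leq b+e$ and $Le\leq c$.
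\end{lma}
\begin{proof}
We use induction on $L$, taking $e=a$ for $L=0$. By refinement, write $a=a_1+a_2$ and $c=c_1+c_2$ with $a_1+c_1\leq b$ and $a_2+c_2\leq c=c_1+c_2$. The inductive hypothesis gives $e\leq a_2$ with $a_2\leq c_1+e$ and $(L-1)e\leq c_2$. Then $a\leq a_1+c_1+e\leq b+e$ and $Le\leq a_2+c_2\leq c$.
\end{proof}

\begin{lma}\label{lma:unperf}
Let $kx\leq ky$ in $V$, with $k\geq 1$, and let $n,L\geq 1$. Then there are $z,e_1,\ldots,e_n$ with
\[
x\leq y+z+e_1+\ldots+e_n,\qquad nz\leq ky,\qquad Le_i\leq ky .
\]
\end{lma}
\begin{proof}
First note that, if $p\leq kq$, then there is $c\leq p,q$ with $p\leq kc$. Indeed, write $q=\sum_jq_j$ and $p=\sum_jjq_j$ by Lemma~\ref{lma:W}, and set $c:=\sum_{j\geq 1}q_j$.

Put $x_0:=x$ and $y_0:=y$. Suppose that $x=c+x_{i-1}$ and $y=c+y_{i-1}$, where $c=c_1+\ldots+c_{i-1}$. Lemma~\ref{lma:cancel}, applied to $kx_{i-1}+kc\leq ky_{i-1}+kc$, gives $e_i$ with $x_{i-1}\leq ky_{i-1}+e_i$ and $Le_i\leq ky$. Write $x_{i-1}=p+p'$ with $p\leq ky_{i-1}$ and $p'\leq e_i$, and choose $c_i\leq p,y_{i-1}$ with $p\leq kc_i$. Then choose $x_i,y_i$ with $x_{i-1}=c_i+x_i$ and $y_{i-1}=c_i+y_i$.

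After $n$ steps we have $x\leq y+x_n$, and $x_n\leq x_{i-1}\leq kc_i+e_i$ for each $i$. Hence $nx_n=a+b$ with $a\leq ky$ and $b\leq\sum_ie_i$. Write $x_n=\sum_jd_j$ with $a=\sum_jjd_j$ and $b=\sum_j(n-j)d_j$. Then $z:=d_n$ satisfies $nz\leq ky$ and $x_n\leq z+b$.
\end{proof}

\section{Cuntz semigroups and small boundaries}\label{sec:main}

\begin{prg}[\textbf{The Cuntz semigroup}]\label{prg:Cu}
We refer to \cite{APT18,CEI08} for the semigroup $\Cu(A)$, its relation $\ll$, and the facts in this paragraph. We write $\Her(a):=\overline{aAa}$.

For positive elements, $[a+b]\leq[a]+[b]$, with equality if $ab=0$, and $[a]\leq[b]$ whenever $a\in\Her(b)$. Also, $[c^*c]=[cc^*]$ and $[c^*ac]\leq[a]$. Further:
\begin{itemize}
\item[(C1)] If $a\leq b+\varepsilon 1$, then $[(a-\varepsilon)_+]\leq[b]$. (Compress $a-\varepsilon 1\leq b$ by $(a-\varepsilon)_+$.)
\item[(C2)] If $x'\ll x$, then there are $n$, $a\in M_n(A)_+$ and $\varepsilon>0$ with $x'\leq[(a-\varepsilon)_+]$ and $[a]\leq x$.
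\item[(C3)] If $x'\ll x\leq y$, then there is $c$ with $x'+c\leq y\leq x+c$; see \cite[Lemma~7.2]{RW10}.
\end{itemize}

Now let $A$ be simple and nonzero. Every nonzero hereditary subalgebra has the same Cuntz semigroup as $A$. This semigroup has a largest element $\infty$, and $\sup_nnx=\infty$ for all $x\neq 0$. So, if $y\ll\infty$ and $x\neq0$, then $y\leq Nx$ for some $N$. Any two nonzero elements have a nonzero common lower bound. If $A$ is non-elementary, Glimm's lemma gives:
\begin{itemize}
\item[(C4)] For every $x\neq 0$ and $k\geq 1$ there is $y\neq 0$ with $ky\leq x$.
\end{itemize}
We call $A$ \emph{stably finite} if $\infty$ is not compact; equivalently, $A\otimes\mathcal{K}$ has no infinite projection. It is \emph{purely infinite} if $\Cu(A)=\{0,\infty\}$.
\end{prg}

\begin{dfn}\label{dfn:regular}
Let $A$ be a simple $\Ca$-algebra. We say that $\Cu(A)$
\begin{itemize}
\item[(i)] has the \emph{corona factorization property} if $x\leq\sum_ny_n$ whenever there is $m$ with $x\leq my_n$ for all $n$.
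\item[(ii)] has \emph{weak comparability} if there is $u\neq 0$ with the following property: for every $r\neq 0$ there is $L$ such that $Lz\leq u$ implies $z\leq r$.
\item[(iii)] is \emph{almost unperforated} if $(k+1)x\leq ky$ implies $x\leq y$.
\item[(iv)] is \emph{almost divisible} if, for $x'\ll x$ and $k\geq 1$, there is $y$ with $ky\leq x$ and $x'\leq(k+1)y$.
\end{itemize}
We say that $A$ is \emph{pure} if (iii) and (iv) hold.
\end{dfn}

For separable $A$, condition (i) is equivalent to the original corona factorization property (\cite{OPR12}). Condition (iii), for any $\Ca$-algebra, is what we mean by strict comparison.

\begin{dfn}\label{dfn:SB}
A $\Ca$-algebra $B$ has \emph{small boundaries} if, for all $a\in B_+$, $\varepsilon>0$ and nonzero $r\in\Cu(B)$, there is a positive contraction $e\in\Her(a)$ such that
\[
\Vert a-ea\Vert\leq\varepsilon\quad\text{and}\quad[e-e^2]\leq r .
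\]
\end{dfn}

\subsection{An algebra of real rank zero}\label{sub:rr0}

In Parts~\ref{sub:rr0}--\ref{sub:pure} we fix a simple, non-elementary $\Ca$-algebra $A$ with small boundaries, and we set $S:=\Cu(A)$.

\begin{prg}[\textbf{Null nets}]
Let $\Lambda:=S\setminus\{0\}$, which is directed downwards. For nets $x,y\in S^\Lambda$, write $x\lesssim y$ if, for every $r\neq 0$, one has $x_\lambda\leq y_\lambda+r$ for all small enough $\lambda$. By (C4), this is a preorder compatible with addition. We denote the associated equivalence relation by $\approx$, and we view elements of $S$ as constant nets.

Let $J_0$ be the set of $a\in\ell^\infty(\Lambda,A)$ with $([a_\lambda^*a_\lambda])_\lambda\lesssim 0$. Since $(a+b)^*(a+b)\leq 2(a^*a+b^*b)$, this is a self-adjoint algebraic ideal. Moreover, $([j_\lambda^*j_\lambda])_\lambda\lesssim 0$ for every $j\in M_n(J_0)$. Set
\[
D:=\ell^\infty(\Lambda,A)/\overline{J_0},
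\]
and let $\pi$ denote the quotient map and its amplifications. (The case $D=0$ is allowed.) Constant nets define a $^*$-homomorphism $A\to D$, and we write $x\mapsto\bar x$ for the induced map $S\to\Cu(D)$.
\end{prg}

\begin{lma}\label{lma:rr0}
The $\Ca$-algebra $D$ has real rank zero.
\end{lma}
\begin{proof}
By \cite[Theorem~2.6]{BrP91}, we must show that every hereditary subalgebra has an approximate unit of projections. It suffices to find, for $d\in D_+$ and $\varepsilon>0$, a projection $p\in\Her(d)$ with $\Vert d-pd\Vert\leq 2\varepsilon$.

Lift $d$ to a positive net $a$. For each $\lambda$, apply Definition~\ref{dfn:SB} to $(a_\lambda-\varepsilon)_+$ and $r=\lambda$ to obtain $e_\lambda$. Then $e-e^2\in J_0$, so $p:=\pi(e)$ is a projection, and $\Vert d-pd\Vert\leq 2\varepsilon$. With $f(t):=\min\{t/\varepsilon,1\}$ we have $f(a)e=e$. Hence $p=f(d)pf(d)\in\Her(d)$.
\end{proof}

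Consequently, each $M_n(D)$ has real rank zero (\cite[Theorem~2.10]{BrP91}), and the Murray--von Neumann semigroup $V:=V(D)$ is a refinement monoid (\cite{Z90}; see also \cite{AP96}). We write $[v]\in\Cu(D)$ for the compact element defined by $v\in V$. Recall that $v\leq w$ if and only if $[v]\leq[w]$.

\begin{lma}\label{lma:lift}
Let $a,b\in\ell^\infty(\Lambda,M_n(A))$ be positive with $[\pi(a)]\leq[\pi(b)]$. For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that
\[
([(a_\lambda-\varepsilon)_+])_\lambda\lesssim([(b_\lambda-\delta)_+])_\lambda .
\]
\end{lma}
\begin{proof}
Choose $c$, and then a small $\delta$, with $\Vert\pi(a-c^*(b-\delta)_+c)\Vert<\varepsilon$. There is a self-adjoint $j\in M_n(J_0)$ with $\Vert a-c^*(b-\delta)_+c-j\Vert<\varepsilon$. Thus $a\leq c^*(b-\delta)_+c+|j|+\varepsilon 1$, and (C1) gives $[(a_\lambda-\varepsilon)_+]\leq[(b_\lambda-\delta)_+]+[j_\lambda^*j_\lambda]$.
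\end{proof}

\begin{prop}\label{prop:transfer}
There is a map $\theta\colon V\to S^\Lambda$ such that the following hold for $v,w\in V$ and $x',x\in S$.
\begin{itemize}
\item[(i)] $\theta(v+w)\approx\theta(v)+\theta(w)$, and $v\leq w$ implies $\theta(v)\lesssim\theta(w)$.
\item[(ii)] If $[v]\leq\bar x$, then $\theta(v)\lesssim x$.
\item[(iii)] If $x'\ll x$ and $\bar x\leq[v]$, then $x'\lesssim\theta(v)$.
\item[(iv)] If $x'\ll x$, then some $v\in V$ satisfies $\bar{x'}\leq[v]\leq\bar x$.
\end{itemize}
\end{prop}
\begin{proof}
Let $p,q$ be projections over $D$ with $[p]\leq[q]$, let $a,b$ be positive contractive lifts, and let $\varepsilon,\eta\in(0,1)$. Since $\pi((b-\eta)_+)=(1-\eta)q$, Lemma~\ref{lma:lift} gives
\[
([(a_\lambda-\varepsilon)_+])_\lambda\lesssim([(b_\lambda-\eta)_+])_\lambda .
\]
Hence, up to $\approx$, the net $([(a_\lambda-\varepsilon)_+])_\lambda$ only depends on the class $v$ of $p$, and not on $a$ or $\varepsilon$. Let $\theta(v)$ be one such net. The displayed relation and the use of block sums prove (i).

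For (ii), compactness of $[v]$ and (C2) give $a\in M_n(A)_+$ with $[a]\leq x$ and $[v]\leq\overline{[a]}$. Now apply Lemma~\ref{lma:lift}.

For (iii) and (iv), take $a$ and $\varepsilon$ as in (C2). Then (iii) follows from Lemma~\ref{lma:lift}, applied to the constant net $a$ and a lift of a projection representing $v$. For (iv), choose a projection $p\in\Her(\pi(a))$ with $\Vert\pi(a)-p\pi(a)p\Vert<\varepsilon$. By (C1), its class has the required property.
\end{proof}

When (iv) holds, we say that $v$ \emph{lies between} $x'$ and $x$. Given $r\neq 0$, finitely many relations $\lesssim$ can be evaluated at a single small $\lambda$, where they become inequalities in $S$ with error $r$.

\begin{prop}\label{prop:refine}
Let $x_1+x_2\leq y_1+y_2$ in $S$, let $x_i'\ll x_i$, and let $r\neq 0$. Then there are $z_{ij}\in S$ such that
\[
x_i'\leq z_{i1}+z_{i2}+r,\qquad z_{i1}+z_{i2}\leq x_i+r,\qquad z_{1j}+z_{2j}\leq y_j+r .
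\]
\end{prop}
\begin{proof}
Choose $x_i'\ll x_i''\ll x_i'''\ll x_i$, and then $y_j'\ll y_j$ with $x_1'''+x_2'''\leq y_1'+y_2'$. Let $v_i$ lie between $x_i''$ and $x_i'''$, and let $w_j$ lie between $y_j'$ and $y_j$. Then $v_1+v_2\leq w_1+w_2$, so there are $c_{ij}\in V$ with $v_i=c_{i1}+c_{i2}$ and $c_{1j}+c_{2j}\leq w_j$. By Proposition~\ref{prop:transfer}, we may take $z_{ij}:=\theta(c_{ij})_\lambda$ for small $\lambda$.
\end{proof}

\begin{prop}\label{prop:divide}
Let $x'\ll x$ in $S$, let $K\geq 1$, and let $r\neq 0$. Then there is $t\in S$ with $Kt\leq x+r$ and $x'\leq(K+1)t+r$.
\end{prop}
\begin{proof}
We may assume that $x'\neq 0$. Choose $x'\ll x_1\ll x_2\ll x$, and nonzero $z'\ll z$ with $K^2z\leq x_1$. Then $x_2\leq Nz'$ for some $N$. Let $\zeta$ lie between $z'$ and $z$, and let $v$ lie between $x_1$ and $x_2$. We get $K^2\zeta\leq v\leq N\zeta$, so Lemma~\ref{lma:divide} gives $\tau$ with $K\tau\leq v\leq(K+1)\tau$. Take $t:=\theta(\tau)_\lambda$ for small $\lambda$.
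\end{proof}

\subsection{The dichotomy}

The corona factorization property concerns infinite sequences, while Proposition~\ref{prop:transfer} only handles finitely many relations at a time. We therefore split off one term at a time. The point of the next lemma is that the constant $M$ of the remainder $s$ does not grow.

\begin{lma}\label{lma:split}
Assume that $\infty\ll\infty$. Let $w,r\in S$ and $M\geq 1$ satisfy $Mw=\infty$ and $r\neq 0$. Then there are $s,t\in S$ with
\[
s+t\leq w+r,\qquad Ms=\infty,\qquad M(2M+1)t=\infty .
\]
\end{lma}
\begin{proof}
Choose $\rho\neq 0$ with $(2M+2)\rho\leq r$, and $w'\ll w$ with $Mw'=\infty$. Let $v$ lie between $w'$ and $w$. Then $[2Mv]\leq\bar\infty\leq[Mv]$, so we can write $Mv=\alpha+\beta$ with $Mv\leq\alpha,\beta$. Lemma~\ref{lma:W} gives $c_0,\ldots,c_M$ with
\[
v=\sum_jc_j,\qquad\alpha=\sum_jjc_j,\qquad\beta=\sum_j(M-j)c_j .
\]
Since $\bar\infty\leq[\alpha],[\beta]$, Proposition~\ref{prop:transfer} shows that, for small $\lambda$, the elements $x_j:=\theta(c_j)_\lambda$ satisfy
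\[
\sum_jx_j\leq w+\rho,\qquad\sum_jjx_j+\rho=\infty,\qquad\sum_j(M-j)x_j+\rho=\infty .
\]
As $\infty$ is compact, the two equalities persist for suitable $x_j'\ll x_j$ in place of $x_j$.

For $0\leq j<M$, Proposition~\ref{prop:divide} gives $t_j$ with $2Mt_j\leq x_j+\rho$ and $x_j'\leq(2M+1)t_j+\rho$. Put
\[
t_*:=\sum_{j<M}t_j,\qquad s:=x_M+(2M-1)t_*+M\rho,\qquad t:=t_*+\rho .
\]
Then $s+t\leq\sum_jx_j+(2M+1)\rho\leq w+r$. Using that $(M-1)(2M+1)\leq M(2M-1)$, we obtain
\[
\infty=\sum_jjx_j'+\rho\leq Mx_M+(M-1)(2M+1)t_*+(M^2-M+1)\rho\leq Ms .
\]
Finally,
\[
\infty=\sum_j(M-j)x_j'+\rho\leq M(2M+1)t_*+(M^2+1)\rho\leq M(2M+1)t . \qedhere
\]
\end{proof}

\begin{prop}\label{prop:dich}
If $\infty\ll\infty$ and $S$ has the corona factorization property, then $S=\{0,\infty\}$.
\end{prop}
\begin{proof}
Let $w\neq 0$, and choose $M$ with $Mw=\infty$. By (C4), there are nonzero $r_n$ with $2r_1\leq w$ and $2r_{n+1}\leq r_n$. In particular, $r_1+\ldots+r_n\leq w$ for all $n$.

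Starting from $s_0:=w$, Lemma~\ref{lma:split} produces $s_n$ and $t_n$ with
\[
s_n+t_n\leq s_{n-1}+r_n,\qquad Ms_n=\infty,\qquad M(2M+1)t_n=\infty .
\]
Thus $t_1+\ldots+t_n\leq 2w$ for all $n$. The corona factorization property gives $\sum_nt_n=\infty$, so $2w=\infty$. By (C4), every nonzero element dominates some $2w$ with $w\neq 0$, and therefore equals $\infty$.
\end{proof}

\subsection{Weak comparability}\label{sub:pure}

We will twice use that $x+a\leq x+b$ implies $x+ja\leq x+jb$ for all $j$.

\begin{lma}\label{lma:almost}
Assume that $S$ has weak comparability. If $kx\leq ky$ with $k\geq 1$, then $x'\leq y+r$ for all $x'\ll x$ and all $r\neq 0$.
\end{lma}
\begin{proof}
Let $u$ be as in Definition~\ref{dfn:regular}. Choose nonzero $u_1\ll u_0$ with $2u_0\leq u$, and let $g\in V$ lie between $u_1$ and $u_0$.

\textbf{Claim.} For every $N\geq 1$ and $\rho\neq 0$ there is $L$ such that $\theta(z)\lesssim\rho$ whenever $Lz\leq Ng$ in $V$.

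\emph{Proof of the Claim.} Take $\rho_0\neq 0$ with $N\rho_0\leq\rho$. Let $L_0$ be given by weak comparability for $\rho_0$, and set $L:=NL_0$. If $Lz\leq Ng$, write $Lz=a_1+\ldots+a_N$ with $a_i\leq g$, and decompose $z=\sum_\nu c_\nu$ as in Lemma~\ref{lma:W}. Every index $\nu$ has an entry $\nu_i\geq L_0$. Grouping the $c_\nu$ by the first such $i$, we get $z=z_1+\ldots+z_N$ with $L_0z_i\leq g$. For small $\lambda$ it follows that $L_0\theta(z_i)_\lambda\leq u_0+u_0\leq u$, and so $\theta(z_i)_\lambda\leq\rho_0$. Summing over $i$ proves the claim.

Now choose $x'\ll x_1\ll x_2\ll x$ and $y_1\ll y_2\ll y$ with $kx_2\leq ky_1$. Let $v$ lie between $x_1$ and $x_2$, and let $w$ lie between $y_1$ and $y_2$. Then $kv\leq kw$. Further, $ky_2\leq Nu_1$ for some $N$, so $kw\leq Ng$.

Take $\rho\neq 0$ with $3\rho\leq r$, and let $n$ be the constant of the Claim for $N$ and $\rho$. Take $\rho'\neq 0$ with $n\rho'\leq\rho$, and let $L$ be the constant for $N$ and $\rho'$. Lemma~\ref{lma:unperf} gives $v\leq w+z+\sum_{i=1}^ne_i$ with $nz\leq Ng$ and $Le_i\leq Ng$. Consequently,
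\[
x'\lesssim\theta(v)\lesssim\theta(w)+\rho+n\rho'\lesssim y+2\rho ,
\]
which gives $x'\leq y+3\rho\leq y+r$.
\end{proof}

\begin{prop}\label{prop:pure}
If $S$ has weak comparability, then $A$ is pure.
\end{prop}
\begin{proof}
[Almost unperforation] Let $(k+1)x\leq ky$ with $k\geq1$, and let $0\neq x'\ll x''\ll x$. We must show that $x'\leq y$. Choose nonzero $\rho'\ll\rho$ with $2k\rho\leq x''$ and $2\rho\leq y$. By (C3), there is $c$ with $\rho'+c\leq y\leq\rho+c$. If $c=0$, then $2y\leq y$, so $y=\infty$ and we are done. Otherwise, $x''\leq Nc$ for some $N$. We have
\[
x''+(2k+1)x''\leq 2ky\leq x''+2kc ,
\]
and iterating this $N$ times gives $N(2k+1)x''\leq x''+2kNc\leq N(2k+1)c$. By Lemma~\ref{lma:almost}, $x'\leq c+\rho'\leq y$.

[Almost divisibility] Let $0\neq x'\ll x$ and $k\geq 1$. If $x=\infty$, take $y=\infty$. Otherwise, put $L:=6k+1$ and choose $r\neq 0$ with $Lr\leq x'$. Proposition~\ref{prop:divide} gives $t$ with
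\[
(3k+1)t\leq x+r\quad\text{and}\quad x'\leq(3k+2)t+r .
\]
Set $y:=3t$. Then $(L+2)ky\leq L(3k+1)t\leq(L+1)x$, so $ky\leq x$.

We have $t\neq 0$, since otherwise $Lx'\leq x'$, which forces $x=\infty$. So $x'\leq Nt$ for some $N$. Iterating $Lx'\leq x'+L(3k+2)t$ gives
\[
j(L-1)x'\leq\bigl(N+jL(3k+2)\bigr)t\qquad(j\geq1).
\]
Since $(L-1)(3k+3)>L(3k+2)$, for large $j$ the right-hand side is at most $(j(L-1)-1)(k+1)y$. Almost unperforation now gives $x'\leq(k+1)y$.
\end{proof}

We can now collect the results of this section.

\begin{thm}\label{thm:main}
Let $A$ be a simple, non-elementary $\Ca$-algebra that contains a nonzero hereditary subalgebra with small boundaries. Then:
\begin{itemize}
\item[(i)] $\Cu(A)$ has the approximate refinement property of Proposition~\ref{prop:refine}.
\item[(ii)] If $\Cu(A)$ has the corona factorization property, then $A$ is stably finite or purely infinite.
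\item[(iii)] $A$ is pure if and only if $\Cu(A)$ has weak comparability.
\end{itemize}
\end{thm}
\begin{proof}
All statements concern $\Cu(A)$ alone, so we may replace $A$ by the hereditary subalgebra. Then (i), (ii) and one direction of (iii) are Propositions~\ref{prop:refine}, \ref{prop:dich} and~\ref{prop:pure}.

Conversely, let $A$ be pure, and fix $0\neq u\ll\infty$. Given $r\neq 0$, choose $N$ with $u\leq Nr$. If $(N+1)z\leq u$, then $z\leq r$ by almost unperforation.
\end{proof}

\section{Examples}\label{sec:examples}

We now give three sources of small boundaries. The last one depends only on the Cuntz semigroup, which is what turns Theorem~\ref{thm:main} into a restriction on the range of this invariant.

\subsection{Real rank zero and pure algebras}

\begin{exa}\label{exa:rr0}
Every $\Ca$-algebra of real rank zero has small boundaries, since $e$ can be taken to be a projection. This includes all simple, purely infinite $\Ca$-algebras (\cite{BrP91}). Hence a simple $\Ca$-algebra that is not stably finite is purely infinite if and only if it has small boundaries and its Cuntz semigroup has the corona factorization property.
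\end{exa}

\begin{cor}\label{cor:char}
A separable, simple, unital, non-elementary $\Ca$-algebra $A$ is pure if and only if it has small boundaries and $\Cu(A)$ has weak comparability.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, it remains to show that $A$ has small boundaries if it is pure. If $A$ is not stably finite, then almost unperforation makes it purely infinite, and Example~\ref{exa:rr0} applies. Otherwise, $A$ has stable rank one by \cite{L25}. Below, $\tau$ ranges over the compact set of normalized $2$-quasitraces. Recall that $x\leq y$ whenever $d_\tau(x)<d_\tau(y)$ for all $\tau$ (\cite{R04}).

Let $a\in A_+$, $\varepsilon>0$ and $r\neq 0$ be given, and put $g(t):=\min\{t/\varepsilon,1\}$. If the spectrum of $a$ misses $(0,\varepsilon)$, take the projection $e:=g(a)$. Otherwise, the continuous affine function $f(\tau):=\tau(g(a))$ satisfies
\[
d_\tau((a-\varepsilon)_+)<f(\tau)<d_\tau(a)\quad\text{for all }\tau .
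\]
By \cite[Theorem~8.11]{T20}, there is $z\in\Cu(A)$ with $d_\tau(z)=f(\tau)$ for all $\tau$. Thus $[(a-\varepsilon)_+]\leq z\leq[a]$. By stable rank one, $z=[b]$ for some $b\in\Her(a)_+$ (\cite[Theorem~3]{CEI08}). After conjugating $b$ by a unitary in the unitization of $\Her(a)$, we may assume that $(a-2\varepsilon)_+\in\Her(b)$ (\cite[Proposition~2.4]{R92}).

Put $e_n:=\min\{nb,1\}$ and $h_n:=\min\{(nb-1)_+,1\}$. Then $\Vert a-e_na\Vert\leq 3\varepsilon$ for large $n$, and
\[
d_\tau(e_n-e_n^2)\leq f(\tau)-\tau(h_n).
\]
By Dini's theorem, the right-hand side tends to zero uniformly. Since $\inf_\tau d_\tau(r)>0$, we get $[e_n-e_n^2]\leq r$ for large $n$.
\end{proof}

\subsection{The pigeonhole property}

\begin{dfn}
We say that $\Cu(A)$ has the \emph{pigeonhole property} if there is $u\neq 0$ such that, for every $r\neq 0$, there is $L$ with the following property: if $z_1+\ldots+z_L\leq u$, then $z_i\leq r$ for some $i$.
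\end{dfn}

\begin{thm}\label{thm:pigeon}
Let $A$ be a simple, non-elementary $\Ca$-algebra. If $\Cu(A)$ has the pigeonhole property, then $A$ is pure. In particular, $A$ is stably finite or purely infinite.
\end{thm}
\begin{proof}
Weak comparability is the special case $z_1=\ldots=z_L$. By simplicity, there is a nonzero $b\in A_+$ with $[b]\leq u$. We show that $\Her(b)$ has small boundaries.

Let $a\in\Her(b)_+$, $\varepsilon>0$ and $r\neq 0$, and let $L$ be given by the pigeonhole property. Choose disjoint closed intervals $I_1,\ldots,I_L\subseteq(0,\varepsilon)$ of positive length. Let $f_i$ be the continuous function that is $0$ to the left of $I_i$, linear on $I_i$, and $1$ to the right of $I_i$. The elements $e_i:=f_i(a)$ satisfy $\Vert a-e_ia\Vert\leq\varepsilon$. Their defects $e_i-e_i^2$ are pairwise orthogonal and lie in $\Her(b)$, so $\sum_i[e_i-e_i^2]\leq u$. Hence $[e_i-e_i^2]\leq r$ for some $i$.

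By Theorem~\ref{thm:main}, $A$ is pure. If $\infty\ll\infty$ and $x\neq 0$, then $(k+1)\infty=kx$ for some $k$, so $x=\infty$.
\end{proof}

\begin{cor}\label{cor:local}
Let $A$ be a simple, non-elementary $\Ca$-algebra, and let $0\neq u\in\Cu(A)$. Each of the following conditions implies that $A$ is pure.
\begin{itemize}
\item[(i)] The set $\{z\mid z\leq u\}$ is totally ordered.
\item[(ii)] There is an additive, order-preserving map $d\colon\Cu(A)\to[0,\infty]$ with $d(u)<\infty$ such that, for every $r\neq 0$, there is $\delta>0$ for which $z\leq u$ and $d(z)<\delta$ imply $z\leq r$.
\end{itemize}
\end{cor}
\begin{proof}
We check the pigeonhole property. In case (ii), take $L>d(u)/\delta$.

In case (i), we may assume that $A$ is not purely infinite and, after shrinking $u$, that $u\neq\infty$. It suffices to consider $0\neq r\leq u$. Choose $L$ with $Lr\not\leq u$. If $z_1+\ldots+z_L\leq u$, then $r\not\leq z_i$ for some $i$, and hence $z_i\leq r$.
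\end{proof}

\begin{rmk}
Let $A$ be unital with finitely many extremal quasitraces $\tau_j$, and take $u=[1]$ and $d=\sum_jd_{\tau_j}$ in (ii). Then $A$ is pure as soon as each nonzero positive element dominates all positive elements of $A$ itself of small enough rank.

If $A$ is moreover separable and nuclear, pureness gives $\mathcal{Z}$-stability by the preprint \cite{O26}. The same applies to all separable, nuclear algebras that Theorem~\ref{thm:main} shows to be pure. We do not use this below.
\end{rmk}

\section{Totally ordered Cuntz semigroups}\label{sec:total}

We finish by solving the range problem for simple, totally ordered Cuntz semigroups.

\begin{prg}[\textbf{The semigroups $S_H$}]
For a subgroup $H\subseteq\R$, let $S_H:=H_+\sqcup(0,\infty]$, where the elements of $H_+$ are the compact ones. Elements are added as real numbers, and a sum is compact exactly when both summands are. Elements of different value are ordered by their value, and a noncompact element lies strictly below the compact element of the same value. For example, $S_{\{0\}}=[0,\infty]$ and $S_{\mathbb{Z}}=\Cu(\mathcal{Z})$.
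\end{prg}

\begin{thm}\label{thm:class}
Let $A$ be a nonzero, simple $\Ca$-algebra whose Cuntz semigroup is totally ordered. Then $\Cu(A)$ is isomorphic to $\overline{\N}$, to $\{0,\infty\}$, or to $S_H$ for a subgroup $H\subseteq\R$.

If $A$ is separable, then $H$ is countable. Conversely, $\overline{\N}$, $\{0,\infty\}$ and every $S_H$ with $H$ countable are Cuntz semigroups of separable, simple, nuclear $\Ca$-algebras.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:local} and Theorem~\ref{thm:pigeon}, we may assume that $A$ is non-elementary and stably finite. Then $\Cu(A)$ has a nonzero functional $d$ that is finite on all $x\ll\infty$ (\cite[Section~5.2]{APT18}). By simplicity, $d(x)>0$ for $x\neq 0$. Since the order is total, $d(x)<d(y)$ implies $x\leq y$.

Let $x=[a]$ be noncompact. Then $0$ is an accumulation point of the spectrum of $a$. So every $(a-\varepsilon)_+$ is orthogonal to a nonzero positive element of $\Her(a)$, and therefore
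\[
d(x')<d(x)\quad\text{for all }x'\ll x .
\]
Hence $x\leq y$ if and only if $d(x)\leq d(y)$. It also follows that a compact element $y$ satisfies $y\leq x$ if and only if $d(y)<d(x)$, and that $x+y$ is noncompact for every $y$.

By (C4), $d$ takes arbitrarily small positive values, so its range is dense in $[0,\infty)$. Given $t\in(0,\infty]$, choose $x_n$ such that $d(x_n)$ increases strictly to $t$. The sequence $(x_n)_n$ is increasing, and its supremum is noncompact with value $t$. Thus $d$ maps the noncompact elements bijectively onto $(0,\infty]$.

If $x\leq y$ are compact, then (C3) gives $c$ with $x+c=y$, and $c$ is compact by the above. So $d$ is injective on the compact elements, and their image is the positive cone of a subgroup $H\subseteq\R$. This shows that $\Cu(A)\cong S_H$. If $A$ is separable, then $\Cu(A)$ is countably based and has only countably many compact elements.

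For the converse, $\overline{\N}$ and $\{0,\infty\}$ are realized by $\mathbb{C}$ and $\mathcal{O}_2$. The semigroup $S_{\{0\}}$ is realized by the Jacelon--Razak algebra (\cite{Ro13}). If $H$ is nonzero and cyclic, take $\mathcal{Z}$. If $H$ is countable and dense, take a simple, unital AF-algebra with ordered $K_0$-group $H$. For the last two computations, see \cite{BPT08} and \cite[Section~7.3]{APT18}.
\end{proof}

\begin{prg}[\textbf{The Fra\"{i}ss\'{e} limits $\mathcal{E}_n$}]
For $n\geq 2$, the semigroup $\mathcal{E}_n$ of \cite{CV23} is the Fra\"{i}ss\'{e} limit of the elementary semigroups $\{0,1,\ldots,n^k,\infty\}$. It is shown there to be simple, totally ordered, not stably finite and not weakly purely infinite. For a prime $p$, it is obtained from $S_{\mathbb{Z}[1/p]}$ by collapsing all elements above the compact element $1$ to a single point $\infty$.
\end{prg}

\begin{cor}
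For $n\geq 2$, there is no $\Ca$-algebra with Cuntz semigroup $\mathcal{E}_n$. The same holds for $[0,1]\cup\{\infty\}$.
\end{cor}
\begin{proof}
Such an algebra would be simple. However, the only semigroup in Theorem~\ref{thm:class} with a compact largest element is $\{0,\infty\}$.
\end{proof}

\begin{rmk}
The obstruction is explicit. In $\mathcal{E}_p$ we have $1+1\leq\frac35+\frac35$, since both sides equal $\infty$. If Proposition~\ref{prop:refine} held with $x_i'=x_i=1$ and $r=\frac1{20}$, the real values of the four elements $z_{ij}$ would add up to at least $\frac{19}{10}$ and to at most $\frac{13}{10}$.

As $\mathcal{E}_p$ satisfies (O5)--(O8), Theorem~\ref{thm:pigeon} is not a consequence of these axioms. Its closest relative is the theorem of Blackadar and Handelman that a quasitrace which extends to $2\times2$ matrices extends to all matrix levels (\cite{BH82}). In both cases, what happens in a small corner determines the behaviour of the stabilization.
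\end{rmk}

Finally, we remove the assumption of simplicity.

\begin{thm}
Let $A$ be any $\Ca$-algebra. If $\Cu(A)$ is totally ordered, then it is almost unperforated.
\end{thm}
\begin{proof}
We may assume that $A$ is stable. Suppose that $(k+1)x\leq ky$ but $x\not\leq y$. Then $y\leq x$, so $(k+1)y\leq ky$. Thus $ky=w$, where $w:=\sup_nny$. Since $x\leq w$, we have $w\not\leq y$. Hence there are $y'\ll y$ and $N$ with $Ny'\not\leq y$, and so $y\leq Ny'$. It follows that $w\leq kNy'\ll w$, that is, $w$ is compact.

Write $y=[a]$, and let $I$ be the ideal generated by $a$, so that $w$ is the largest element of $\Cu(I)$. By compactness of $w$ and Zorn's lemma, $I$ has a maximal ideal $I_0$. By \cite{CRS10}, $\Cu(I/I_0)$ is the quotient of $\Cu(I)$ by $\Cu(I_0)$. It is therefore totally ordered, with a compact largest element. By Theorem~\ref{thm:class}, $I/I_0$ is purely infinite.

The image of $\Her(a)$ in $I/I_0$ contains two nonzero orthogonal positive elements. Lifting them to orthogonal positive elements of $\Her(a)$, we get $y_1,y_2\notin\Cu(I_0)$ with $y_1+y_2\leq y$. Since $y_1$ and $w$ have the same image in the quotient, $w\leq y_1+z$ for some $z\in\Cu(I_0)$. As $y_2\not\leq z$, we have $z\leq y_2$. Thus $w\leq y_1+y_2\leq y$, a contradiction.
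\end{proof}

\begin{qst}\label{qst:final}
Is every simple $\Ca$-algebra with the corona factorization property stably finite or purely infinite? By Theorem~\ref{thm:main}, no nonzero hereditary subalgebra of a counterexample has small boundaries. By Corollary~\ref{cor:local}, its Cuntz semigroup has incomparable elements below every nonzero element.
\end{qst}

\end{document}
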